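\documentclass[a4paper,12pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[unicode,hidelinks]{hyperref}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ld}{\underline d}
\newcommand{\ud}{\overline d}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ordR}{\operatorname{ord}_{R}}

\begin{document}
\title{\Large On the largest restricted order of a basis of given order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\noindent{\bf Abstract.}\quad
Chen, Yang and Zhao recently showed that a set of nonnegative integers which
remains an asymptotic basis after every finite deletion has finite restricted
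order. We bound this restricted order in terms of the ordinary order alone,
and we determine the growth of the best bound. If $f(h)$ is the largest finite
restricted order of a basis of order at most $h$, then
$2^{2^{h-6}}\le f(h)\le 2^{2^{h+4}}$ for $h\ge6$. This answers a question of
Erd\H{o}s and Graham. More generally, if the sums of at most $h$ elements of
$A$ have lower density at least $\delta$, then every large subset sum of $A$
is a sum of at most $(C/\delta)^{2^{h-1}}$ distinct elements. This is best
possible apart from the absolute constant $C$.

\medskip
\noindent{\bf Keywords:} asymptotic basis; restricted order; subset sums;
local to global principle; Kneser's theorem.

\medskip
\noindent 2020 {\it Mathematics Subject Classification}: 11B13; 11B05.

\section{Introduction}

We write $\N=\{0,1,2,\ldots\}$. The lower and upper asymptotic densities of
$X\subseteq\N$ are denoted by $\ld(X)$ and $\ud(X)$, and its image in
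$\Z/q\Z$ by $X\bmod q$. The notation $X\sim Y$ means that $X$ and $Y$ differ
in finitely many elements. For $A\subseteq\N$, let $S_j(A)$ be the set of sums
of at most $j$ elements of $A$, and let $R_j(A)$ be the set of sums of at most
$j$ distinct elements of $A$. Both sets contain the empty sum $0$. We put
$\Sigma(A)=\bigcup_jR_j(A)$, and we write $j\times A$ for the set of sums of
exactly $j$ distinct elements. The order and the restricted order of $A$ are
\[
 \ord(A)=\inf\{h\ge1:S_h(A)\sim\N\},\qquad
 \ordR(A)=\inf\{h\ge1:R_h(A)\sim\N\},
\]
where $\inf\emptyset=\infty$. A set of finite order is called a basis. As in
\cite{CYZ}, we call $A$ \emph{complete modulo $q$} when
$\Sigma(A)\bmod q=\Z/q\Z$, and \emph{locally complete} when this holds for all
$q\ge1$.

By a theorem of Kelly~\cite{Kelly}, a basis of order $2$ has restricted order
at most $4$, and an example of Hennecart~\cite{Hennecart} attains this value.
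From order $3$ onwards the restricted order may be infinite, as Bateman's
example $\{1\}\cup h\N$ shows (see \cite{Bloom,EG}). Hegyv\'ari, Hennecart and
Plagne~\cite{HHP2003} showed that $h\times A$ has positive lower density for
every basis $A$ of order $h$. Recently Chen, Yang and Zhao~\cite{CYZ} proved
that a basis has finite restricted order exactly when it is locally complete.
They deduced that $\ordR(A)<\infty$ whenever $A\setminus F$ is a basis for
every finite $F$, which settled a problem of Erd\H{o}s and Graham. Their bound
for $\ordR(A)$ involves a constant that depends on $A$ and comes from a
compactness argument. It therefore leaves open another question of Erd\H{o}s
and Graham \cite{EG} (see also \cite{Bloom}).

\medskip
\noindent{\bf Erd\H{o}s--Graham's Problem.}
When the restricted order of a basis is finite, can it be bounded in terms of
the order of the basis?
\medskip

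In other words, the problem asks whether
\[
 f(h)=\sup\{\ordR(A):\ord(A)\le h,\ \ordR(A)<\infty\}
\]
is finite. The results above give $f(2)=4$, and Hegyv\'ari, Hennecart and
Plagne~\cite{HHP2007} proved that $f(h)\ge2^{h-2}+h-1$ for $h\ge3$. We know of
no earlier upper bound for any $h\ge3$. We show that the answer is yes, and
that $f$ grows doubly exponentially.

\begin{theorem}\label{thm1}
\begin{enumerate}[label=\rm(\roman*)]
\item Let $A\subseteq\N$ and $\ord(A)\le h$. Suppose that
$\ord(A\setminus F)<\infty$ for every finite $F\subseteq A$, or merely that
$A$ is complete modulo every $q\le2^{2^{h+4}}$. Then
$\ordR(A)\le2^{2^{h+4}}$.
\item For every $h\ge6$ there is a set $A\subseteq\N$ such that
$\ord(A\setminus F)\le h$ for every finite $F\subseteq A$, and
$\ordR(A)\ge2^{2^{h-6}}$.
\end{enumerate}
Consequently, $h-6\le\log_2\log_2f(h)\le h+4$ for all $h\ge6$.
\end{theorem}

Part (ii) improves the lower bound of \cite{HHP2007} for all $h\ge9$. It also
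shows that the growth is the same for sets whose order stays at most $h$ under
finite deletions. We do not determine whether $2^{-h}\log f(h)$ has a limit.

Part (i) follows from a quantitative local to global principle. It needs no
congruence hypothesis, and it needs only positive density in place of the
basis property.

\begin{theorem}[The quantitative local to global principle]\label{thm2}
Let $A\subseteq\N$ and $h\ge1$, and suppose that $\ld(S_h(A))\ge\delta>0$. Put
$K=\lfloor(2^{30}/\delta)^{2^{h-1}}\rfloor$. Then there is a positive integer
$g\le K$ such that
\[
 R_K(A)\sim\Sigma(A)\sim\{n\in\N:n\bmod g\in\Sigma(A)\bmod g\}.
\]
\end{theorem}

For locally complete $A$ this gives $R_K(A)\sim\N$, so Theorem~\ref{thm2}
contains \cite[Theorems 2 and 3]{CYZ} with explicit uniform bounds. The next
result shows that only the constant $2^{30}$ in the value of $K$ can be
improved.

\begin{theorem}\label{thm3}
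Let $h\ge1$ and $0<\delta\le1/8$. There is a locally complete set
$A\subseteq\N$ with $\ld(S_h(A))\ge\delta$ such that $R_k(A)$ has unbounded
gaps for every $k\le(8\delta)^{-2^{h-1}}$.
\end{theorem}

Let $k(h)$ be the supremum, over all bases $A$ of order at most $h$, of the
least $k$ for which $k\times A$ has bounded gaps. In their work on a question
of Burr and Erd\H{o}s, Hegyv\'ari, Hennecart and Plagne~\cite{HHP2007} proved
that $k(h)\ge2^{h-2}+h-1$ and conjectured that $k(h)$ is finite. Finiteness
can already be extracted from \cite[Lemma 4]{CYZ} and the density bound of
\cite{HHP2003}. We obtain the rate of growth.

\begin{corollary}\label{cor1}
For $h\ge6$ we have $2^{2^{h-6}}\le k(h)\le2^{2^{h+4}}$.
\end{corollary}

Three ideas in the upper bound come from \cite[Lemmas 3 and 4]{CYZ}: choosing
at each scale a number of summands at which the density drops sharply,
counting popular sums of two disjoint representations, and applying Kneser's
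theorem to integers with many representations. To reach the exponent
$2^{h-1}$, we replace disjoint representations by random ones whose elements
lie in layers of bounded size, and we remove repeated summands by resampling.
A maximality argument for the modulus replaces compactness. The lower bounds
use the block construction of \cite{HHP2007}, with its powers of $2$ replaced
by a mixed radix system whose radices grow doubly exponentially.

Section 2 contains the preliminary lemmas, and Section 3 deals with repeated
summands. Theorems~\ref{thm2} and~\ref{thm3} are proved in Sections 4 and 5.
Theorem~\ref{thm1} and Corollary~\ref{cor1} are deduced in Section 6.

\section{Preparations}

In Sections 2--4 we fix $A$ and $h$. We assume that $0\notin A$, since
deleting $0$ changes none of $S_j(A)$, $R_j(A)$ and $\Sigma(A)$. The sum of a
finite set or multiset $M$ is denoted by $\sigma(M)$. We put
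\[
 \kappa=2^{11},\qquad \Lambda=2^{24}.
\]
The only outside result that we use is Kneser's density theorem.

\begin{lemma}[\cite{Kneser}; see also {\cite[Chapter I]{HR}}]\label{lem1}
Let $t\ge2$, let $X_1,\ldots,X_t\subseteq\N$ be infinite sets containing $0$,
and put $S=X_1+\cdots+X_t$. Suppose that
\[
 \ld(S)<\liminf_{n\to\infty}\frac1n\sum_{i=1}^t|X_i\cap[0,n]|.
\]
Then there is an integer $e\ge1$ such that $S$ contains every sufficiently
large integer whose residue modulo $e$ lies in $S\bmod e$, and
\[
 |S\bmod e|\ge\sum_{i=1}^t|X_i\bmod e|-(t-1).
\]
\end{lemma}

\begin{lemma}\label{lem2}
Let $\N\supseteq D_1\supseteq\cdots\supseteq D_L$ with $0\in D_L$, and let
$1\le m\le L$. Suppose that $D_m$ is infinite and that
\[
 \liminf_{n\to\infty}\frac1n\sum_{i=1}^L|D_i\cap[0,n]|\ge2,\qquad
 \sum_{i=1}^m\ud(D_i)\ge2.
\]
Then $D_1+\cdots+D_L$ contains all sufficiently large multiples of
$\gcd(D_m)$.
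\end{lemma}

\begin{proof}
Let $t$ be the largest index for which $D_t$ is infinite. Then $t\ge m\ge2$,
and Lemma~\ref{lem1} applies to $D_1,\ldots,D_t$. It gives an integer $e$ such
that $D_1+\cdots+D_L$ contains all large multiples of $e$, and
\begin{equation}\label{eq1}
 \sum_{i=1}^m\bigl(|D_i\bmod e|-1\bigr)\le e-1.
\end{equation}
Since $|D_i\bmod e|\ge e\,\ud(D_i)$, it follows that $2e-m\le e-1$, so $m>e$.
Hence some term on the left of \eqref{eq1} is zero. As $0\in D_m\subseteq D_i$
for $i\le m$, we get $D_m\subseteq e\Z$. Thus $e$ divides $\gcd(D_m)$.
\end{proof}

A \emph{layered set of width $c$} is a set $F\subseteq A$ together with a
partition $F=F^1\cup\cdots\cup F^h$ into possibly empty layers, each with at
most $c$ elements. Let $E\subseteq A$ be finite and let $i\ge1$. We define
$D_i(E)$ to be the set of all $d\in\N$ for which there is a random layered set
$F$ of width $32$ such that $\sigma(F)=d$ and $F\cap E=\emptyset$ always hold,
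and
\begin{equation}\label{eq2}
 \Pp(a\in F^\ell)\le(\kappa i)^{-\ell}\qquad(a\in A,\ 1\le\ell\le h).
\end{equation}
The empty set shows that $0\in D_i(E)$. The set $D_i(E)$ can only shrink when
$i$ or $E$ grows.

\begin{lemma}\label{lem3}
For every $L\ge1$ we have
$D_1(E)+\cdots+D_L(E)\subseteq R_{32hL}(A\setminus E)$.
\end{lemma}

\begin{proof}
Let $d_i\in D_i(E)$, and let $\mu_i$ be the law of a random layered set as in
the definition. It suffices to find pairwise disjoint $F_1,\ldots,F_L$ with
$F_i$ in the support of $\mu_i$. We choose them at random, one after another.

Given $F_1,\ldots,F_{i-1}$, let $W_i$ be the union of the layers $F_j^\ell$
with $j<i$ and $(\kappa j)^\ell\le(\kappa i)^6$. For each $j$, the number of
such $\ell$ is at most
$6\log(\kappa i)/\log(\kappa j)\le6(1+\log(i/j))$. Since
$\sum_{j\le i}\log(i/j)=\log(i^i/i!)\le i$, we have $|W_i|\le384i$. By
\eqref{eq2}, a set with law $\mu_i$ meets $W_i$ with probability at most
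\[
 384i\sum_{\ell\ge1}(\kappa i)^{-\ell}\le\frac{768}{\kappa}<\frac12.
\]
Choose $F_i$ according to $\mu_i$ conditioned on $F_i\cap W_i=\emptyset$.
Whatever the earlier choices were, the conditional law of $F_i$ is at most
$2\mu_i$. Hence, for $j<i$, the joint law of $(F_j,F_i)$ is at most
$4\,\mu_j\otimes\mu_i$.

If $F_j$ meets $F_i$, where $j<i$, then $F_j^\ell$ meets $F_i^k$ for some $k$
and some $\ell$ with $(\kappa j)^\ell>(\kappa i)^6$. Under
$\mu_j\otimes\mu_i$, these two layers meet with probability at most
\[
 32\min\{(\kappa j)^{-\ell},(\kappa i)^{-k}\}
 \le32(\kappa j)^{-\ell/2}(\kappa i)^{-k/2}.
\]
The sum of $(\kappa i)^{-k/2}$ over $k\ge1$ is at most $1$. The sum of
$(\kappa j)^{-\ell/2}$ over the relevant $\ell$ is at most $2(\kappa i)^{-3}$.
Therefore
\[
 \sum_{j<i\le L}\Pp(F_j\cap F_i\ne\emptyset)
 \le\sum_{i\ge1}i\cdot256(\kappa i)^{-3}<1,
\]
and the sets are pairwise disjoint with positive probability.
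\end{proof}

For a given integer $N\ge1$, write $s_j=|S_j(A)\cap[0,N]|$. We call $(N,q)$
\emph{admissible} if $q\ge\Lambda$ is an integer and, for some $1\le r\le h$,
\begin{equation}\label{eq3}
 s_r\ge\frac{\Lambda N}{q},\qquad
 s_{r-k}\le(2q)^{1-2^k}s_r\quad(1\le k\le r).
\end{equation}

\begin{lemma}\label{lem4}
Suppose that $\ld(S_h(A))\ge\delta>0$, and let $Q>2\Lambda/\delta$ be an even
integer. For every sufficiently large $N$ there is $q\le\frac12Q^{2^{h-1}}$
such that $(N,q)$ is admissible.
\end{lemma}

\begin{proof}
Put $q_j=\frac12Q^{2^j}$, so that $q_j\ge\Lambda$. For large $N$ we have
$s_h\ge\Lambda N/q_0$ and $s_0=1<\Lambda N/q_h$. Let $j$ be the largest index
in $[0,h]$ with $s_{h-j}\ge\Lambda N/q_j$. Then $j\le h-1$. Put $r=h-j$ and
$q=q_j$. For $1\le k\le r$,
\[
 s_{r-k}<\frac{\Lambda N}{q_{j+k}}\le\frac{q_j}{q_{j+k}}\,s_r
 =(2q)^{1-2^k}s_r.\qedhere
\]
\end{proof}

\section{Removing repeated summands}

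Throughout this section $(N,q)$ is admissible, $r$ is as in \eqref{eq3}, and
$X=S_r(A)\cap[0,N]$.

Let $n$ be a sum of elements of $A$. Among the multisets of elements of $A$
with sum $n$, consider those of least size. Let $M_n$ be the one whose vector
of multiplicities is lexicographically least. Such choices are standard in the
study of iterated sumsets (compare \cite{NR}). Both comparisons are preserved
when the same multiset is added to both sides. Hence
\begin{equation}\label{eq4}
 U\subseteq M_n\quad\text{implies}\quad U=M_{\sigma(U)},
\end{equation}
since otherwise we could replace $U$ by $M_{\sigma(U)}$ inside $M_n$.

For $x\in X$ we have $|M_x|\le r$. Let $w(a)$ be the average, over $x\in X$,
of the multiplicity of $a$ in $M_x$. Order $A$ by decreasing $w$, breaking
ties by size. List $M_x$ in this order as $a_1(x),a_2(x),\ldots$, so that
equal terms are adjacent.

\begin{lemma}\label{lem5}
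We have $w(a)\le1/q$ for all $a\in A$. Moreover, there is $X'\subseteq X$ with
$|X'|\ge|X|/2$ such that
\begin{equation}\label{eq5}
 w(a_t(x))\le q^{-\lceil t/4\rceil}\qquad(x\in X',\ 1\le t\le|M_x|).
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be uniformly distributed on $X$, and let $U$ be a multiset of size
$k\ge1$. If $U\subseteq M_x$, then $k\le r$ and
$x-\sigma(U)\in S_{r-k}(A)\cap[0,N]$. By \eqref{eq3},
\begin{equation}\label{eq6}
 \Pp(U\subseteq M_x)\le(2q)^{1-2^k}.
\end{equation}
Taking $U$ to be $k$ copies of $a$ and summing over $k$, we get $w(a)\le1/q$.
In particular, the inequality in \eqref{eq5} always holds for $t\le4$.

Let $t\ge5$, and let $B\subseteq A$ have at most $q^t$ elements. Let $\nu_B$
count the terms of $M_x$ that lie in $B$, with multiplicity. For $k\ge t$ we
have $2^k\ge k^2+k+1$, so \eqref{eq6} gives
\begin{equation}\label{eq7}
 \Pp(\nu_B\ge k)\le q^{tk+1-2^k}\le q^{-k}.
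\end{equation}
Consequently,
\[
 \sum_{a\in B}w(a)=\sum_{k\ge1}\Pp(\nu_B\ge k)
 \le t-1+\sum_{k\ge t}q^{-k}<t.
\]
Put $B_t=\{a\in A:w(a)>q^{-\lceil t/4\rceil}\}$. Any $q^t$ elements of $B_t$
would have total weight greater than $q^{t-\lceil t/4\rceil}\ge t$, so
$|B_t|<q^t$. If $a_t(x)\in B_t$, then $\nu_{B_t}\ge t$, and by \eqref{eq7}
this has probability at most $q^{-t}$. Since $\sum_{t\ge5}q^{-t}<1/2$, the
lemma follows.
\end{proof}

We now pass from multisets to sets, losing only an absolute constant.

\begin{lemma}\label{lem6}
There is a random layered set $G$ of width $16$ such that
\begin{enumerate}[label=\rm(\alph*)]
\item $\sigma(G)\le2N$ always, and $\Pp(\sigma(G)=v)\le4q/(\Lambda N)$ for
every $v$;
\item $\Pp(a\in G)\le8w(a)$ for every $a\in A$;
\item $w(a)\le q^{-\ell}$ whenever $a\in G^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a position $t\ge2$ a \emph{repeat} of $x$ if $t\le|M_x|$ and
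$a_t(x)=a_{t-1}(x)$. For $1\le k\le h$, let $x^{(k)}$ be the sum of the
multiset obtained from $M_x$ by deleting the terms at all repeats $t\le k$.
Thus $x^{(1)}=x$, and $x^{(h)}$ is the sum of the distinct elements of $M_x$.
By \eqref{eq4}, the integer $x^{(k)}$ determines this smaller multiset.
Together with the set of deleted positions, it therefore determines $M_x$.
Hence
\begin{equation}\label{eq8}
 \text{the map }x\mapsto x^{(k)}\text{ takes each value at most }2^k
 \text{ times}.
\end{equation}

Let $x,y$ be independent and uniformly distributed on $X'$. Note that
$|X'|\ge\Lambda N/(2q)$, and that the expected multiplicity of $a$ in $M_x$ is
now at most $2w(a)$. We construct, step by step, an integer $u$, an event
$\Omega$, and a layered set $G$ defined on $\Omega$ with $\sigma(G)=u$.

At the start, put $u=x^{(h)}+y^{(h)}$, and let $\Omega$ be the event that
$M_x$ and $M_y$ have no common element. On $\Omega$, let $G$ consist of the
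distinct elements of $M_x$ and $M_y$. An element that first occurs at position
$t$ is placed in layer $\lceil t/4\rceil$. Each layer then has at most $8$
elements, and (c) holds. By \eqref{eq5}, the complement of $\Omega$ has
probability at most
\begin{equation}\label{eq9}
 \max_{x\in X'}\sum_t2w(a_t(x))\le8\sum_{\ell\ge1}q^{-\ell}\le\frac{16}{q}.
\end{equation}

For each $k=h,h-1,\ldots,2$ in turn, we perform two steps. The first replaces
$x^{(k)}$ by $x^{(k-1)}$ in $u$, and the second replaces $y^{(k)}$ by
$y^{(k-1)}$. In the first step, put $b=a_k(x)$ if $k$ is a repeat of $x$, and
leave $b$ undefined otherwise. In the second step, define $b$ in the same way
from $y$. Put $\ell=\lceil k/4\rceil$. A step consists of two operations.
\begin{enumerate}[label=\rm(\arabic*)]
\item On $\Omega$, draw a layered set $G'$ from the conditional law of $G$
given $\Omega\cap\{u=v\}$, where $v$ is the current value of $u$. The draw is
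otherwise independent of all previous choices. Thus $\sigma(G')=u$, and $G'$
has the same law on $\Omega$ as $G$.
\item Remove from $\Omega$ the outcomes for which $b$ is defined and
$b\in G'$. On the rest of $\Omega$, the new $G$ is $G'$, with $b$ inserted in
layer $\ell$ if $b$ is defined. The new $u$ is $u+b$ if $b$ is defined, and
$u$ otherwise.
\end{enumerate}
Property (c) is preserved, by \eqref{eq5}. By induction, $|G^\ell|$ is at most
$8$ plus the number of steps performed so far with $\lceil k/4\rceil=\ell$.
Hence $G$ always has width $16$.

We estimate the probability removed from $\Omega$ in one step. The integer $u$
is a function of $x$ plus a function of $y$, and $b$ depends on only one of
$x$ and $y$. Applying \eqref{eq8} to the other variable, we obtain
\[
 \Pp(u=v,\ b=a)\le\frac{2^k}{|X'|}\,\Pp(b=a).
\]
Also $\Pp(b=a)\le2w(a)$, and $\Pp(b=a)=0$ unless $w(a)\le q^{-\ell}$. So every
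possible value of $G$ satisfies
\[
 \sum_{a\in G}\Pp(b=a)\le32\sum_{j\ge1}q^{-\max\{j,\ell\}}
 \le64\ell q^{-\ell}.
\]
Since $u$ takes at most $2N+1\le3N$ values, the probability removed is
\[
 \sum_v\sum_a\Pp(\Omega,\ u=v,\ b=a)\,\Pp(a\in G\mid\Omega,\ u=v)
 \le3N\cdot\frac{2^k}{|X'|}\cdot64\ell q^{-\ell}
 \le\frac{384}{\Lambda}\,2^k\ell q^{1-\ell},
\]
where $v$ runs over the values with $\Pp(\Omega,\ u=v)>0$. There are at most
$8$ steps for each $\ell$, and in these steps $2^k\le16^\ell$. The total
probability removed is therefore at most
\[
 \frac{3072q}{\Lambda}\sum_{\ell\ge1}\ell\Bigl(\frac{16}{q}\Bigr)^\ell
 \le\frac{3072\cdot32}{\Lambda}<\frac14.
\]
Together with \eqref{eq9}, this shows that $\Pp(\Omega)\ge1/2$ at the end,
when $u=x+y$.

We take the final $G$, conditioned on the final $\Omega$. Then
$\Pp(\sigma(G)=v\mid\Omega)\le2/|X'|$, which gives (a). Before conditioning,
operation (1) leaves $\Pp(\Omega,\ a\in G)$ unchanged, and operation (2)
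increases it by at most $\Pp(b=a)$. Its final value is thus at most the
expected total multiplicity of $a$ in $M_x$ and $M_y$, which is at most
$4w(a)$. This gives (b) and completes the proof of Lemma~\ref{lem6}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

We first show that the sets $D_i(E)$ are large at every admissible scale. It
is important that the integer $m$ below does not depend on $E$.

\begin{lemma}\label{lem7}
Let $(N,q)$ be admissible. There is an integer $1\le m\le q$ such that, for
every $E\subseteq A$ with $|E|\le q/256$,
\[
 \sum_{i=1}^m|D_i(E)\cap[0,4N]|\ge16N,\qquad
 |D_m(E)\cap[0,4N]|\ge\frac{2^{20}N}{q}.
\]
\end{lemma}

\begin{proof}
Let $G,H$ be independent copies of the random layered set in
Lemma~\ref{lem6}. For $0\le d\le4N$, let $p_E(d)$ be the probability that
$\sigma(G)+\sigma(H)=d$ and that $G,H,E$ are pairwise disjoint. Write
$p=p_\emptyset$, and put
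\[
 \rho=\frac{4q}{\Lambda N},\qquad
 \tau=\frac{16\kappa\rho}{q}=\frac1{128N}.
\]
All sums over $d$ run over $0\le d\le4N$, so $\sum_d\tau\le1/16$. By
Lemma~\ref{lem6}(a), we have $p_E(d)\le p(d)\le\rho$. By (b) and (c),
\[
 \Pp(G\cap H\ne\emptyset)\le8\cdot16\sum_{\ell\ge1}q^{-\ell}\le\frac14.
\]
Moreover, $G\cup H$ meets $E$ with probability at most $16|E|/q$, by (b) and
Lemma~\ref{lem5}. Thus
\begin{equation}\label{eq10}
 \sum_dp(d)\ge\frac34,\qquad\sum_d\bigl(p(d)-p_E(d)\bigr)\le\frac1{16}.
\end{equation}

We claim that, for $i\ge1$,
\begin{equation}\label{eq11}
 p_E(d)\ge i\tau\quad\text{implies}\quad d\in D_i(E).
\end{equation}
Indeed, in this case $i\tau\le\rho$, so $\kappa i\le q$. Condition on the
event defining $p_E(d)$, and put $F^\ell=G^\ell\cup H^\ell$. This is a layered
set of width $32$ that has sum $d$ and avoids $E$. Before conditioning, (b)
and (c) give $\Pp(a\in G^\ell)\le8q^{-\ell}$. By independence and (a),
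\[
 \Pp\bigl(a\in G^\ell,\ \sigma(G)+\sigma(H)=d\bigr)\le8q^{-\ell}\rho,
\]
and the same holds for $H^\ell$. Hence the conditional probability that
$a\in F^\ell$ is at most
\[
 \frac{16q^{-\ell}\rho}{i\tau}=\frac{q^{1-\ell}}{\kappa i}
 \le(\kappa i)^{-\ell}.
\]
This proves \eqref{eq11}.

Put $\Phi(i)=\sum_d\min\{p(d),i\tau\}$. Then $\Phi(0)=0$ and
$\Phi(i+1)-\Phi(i)\le1/16$. Also $\Phi(q)\ge3/4$, because $q\tau\ge\rho$. So
there is $1\le m\le q$, independent of $E$, with $1/4\le\Phi(m)\le5/16$. By
\eqref{eq10} and \eqref{eq11},
\[
 \tau\sum_{i=1}^m|D_i(E)\cap[0,4N]|
 \ge\sum_d\bigl(\min\{p_E(d),m\tau\}-\tau\bigr)
 \ge\frac14-\frac1{16}-\frac1{16}=\frac18,
\]
and
\[
 \rho\,|D_m(E)\cap[0,4N]|
 \ge\sum_d\bigl(p_E(d)-\min\{p_E(d),m\tau\}\bigr)
 \ge\frac34-\frac1{16}-\frac5{16}>\frac14.
\]
Substituting the values of $\tau$ and $\rho$ completes the proof of
Lemma~\ref{lem7}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
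Let $Q$ be the least even integer greater than $2^{25}/\delta$, and put
$L=\frac12Q^{2^{h-1}}$. For every large $N$, fix $q(N)$ as in
Lemma~\ref{lem4} and then $m(N)$ as in Lemma~\ref{lem7}. We have
$1\le m(N)\le q(N)\le L$. Among the pairs that equal $(q(N),m(N))$ for
infinitely many $N$, choose a pair $(q,m)$ with $q$ least. Then $q(N)\ge q$
for all large $N$.

Let $E\subseteq A$ with $|E|\le q/256$. We may apply Lemma~\ref{lem7} to $E$
for every large $N$. Taking $N=\lfloor n/4\rfloor$, we find that
\[
 \liminf_{n\to\infty}\frac1n\sum_{i=1}^L|D_i(E)\cap[0,n]|\ge4.
\]
Using only those $N$ with $(q(N),m(N))=(q,m)$, we also find that
\[
 \sum_{i=1}^m\ud(D_i(E))\ge4,\qquad\ud(D_m(E))\ge\frac{2^{18}}{q}.
\]
Put $\gamma(E)=\gcd(D_m(E))$. The last inequality gives
$\gamma(E)\le2^{-18}q$. By Lemmas~\ref{lem2} and~\ref{lem3},
\begin{equation}\label{eq12}
 R_{32hL}(A\setminus E)\text{ contains all sufficiently large multiples of }
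 \gamma(E).
\end{equation}

Now consider the sets $E\subseteq A$ with $|E|\le q/256$ and
$|E|\le\gamma(E)$. The empty set is one of them. Choose such a set for which
$g=\gamma(E)$ is largest. Let $F\subseteq A$ with $|F|\le g$. Then
$|E\cup F|\le2g\le q/256$. Since $D_m(E\cup F)\subseteq D_m(E)$, the integer
$\gamma(E\cup F)$ is a multiple of $g$. If it were not equal to $g$, then
\[
 \gamma(E\cup F)\ge2g\ge|E\cup F|,
\]
contrary to the maximality of $g$. So $\gamma(E\cup F)=g$, and \eqref{eq12}
shows that
\begin{equation}\label{eq13}
 R_{32hL}(A\setminus F)\text{ contains all sufficiently large multiples of }g
 \qquad(|F|\le g).
\end{equation}

For each $v\in\Sigma(A)\bmod g$, choose a smallest set $F_v\subseteq A$ whose
sum lies in the class $v$. Any $g$ integers have a nonempty subfamily whose
sum is divisible by $g$, so $|F_v|<g$. If $n$ lies in the class $v$ and is
large, then \eqref{eq13} gives $n-\sigma(F_v)\in R_{32hL}(A\setminus F_v)$.
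Hence $n\in R_{32hL+g}(A)$. Finally, $g\le L$, and
\[
 32hL+g\le17h\,Q^{2^{h-1}}\le(17Q)^{2^{h-1}}\le(2^{30}/\delta)^{2^{h-1}}.
\]
Thus $g\le K$, and $R_K(A)$ contains every large $n$ whose residue lies in
$\Sigma(A)\bmod g$. The inclusions
\[
 R_K(A)\subseteq\Sigma(A)\subseteq\{n\in\N:n\bmod g\in\Sigma(A)\bmod g\}
\]
are trivial. This completes the proof of Theorem~\ref{thm2}.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

One construction gives all our lower bounds.

\begin{lemma}\label{lem8}
Let $Q\ge1$, $s\ge0$ and $T\ge2Q+2$ be integers, and put $P=2^sQ^{2^s-1}$.
There is a locally complete set $A\subseteq\N$ such that
\begin{enumerate}[label=\rm(\alph*)]
\item $\ord(A\setminus F)\le s+T$ for every finite $F\subseteq A$;
\item $\ld(S_{s+1}(A))\ge1/T$;
\item $R_k(A)$ has unbounded gaps for every $k\le(T-2Q-1)P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le j\le s$, put $m_j=2Q^{2^{j-1}}$, so that
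$m_1\cdots m_j=2^jQ^{2^j-1}$. Put $P_0=P$ and $P_j=P/(m_1\cdots m_j)$. Then
$P_s=1$. Let
\[
 B=\{P\}\cup\{cP_j:1\le j\le s,\ 1\le c<m_j\}.
\]
By expansion in mixed radix, every integer in $[0,P)$ is a sum of at most $s$
elements of $B$. Hence every integer in $[0,TP)$ is a sum of at most $s+T-1$
elements of $B$. On the other hand,
\begin{equation}\label{eq14}
 \sigma(B)\le P+\sum_{j=1}^s\frac{P_{j-1}m_j}{2}
 =P+PQ\sum_{j=1}^s2^{1-j}<(2Q+1)P.
\end{equation}

Define $x_1=1$, $u_n=nx_n$ and $x_{n+1}=TPu_n$ for $n\ge1$. Put
\[
 A_n=\{x_n,x_n+1,\ldots,x_n+u_n-1\}\cup\{u_nb:b\in B\},\qquad
 A=\bigcup_{n\ge1}A_n.
\]
Then $A_n\subseteq[x_n,x_{n+1})$. The set $A$ contains arbitrarily long blocks
of consecutive integers, so it is locally complete.

An integer $z\in[x_n,x_{n+1})$ can be written as $z=(x_n+e)+cu_n$ with
$0\le e<u_n$ and $0\le c<TP$. So $z$ is a sum of at most $s+T$ elements of
$A_n$. A finite set meets only finitely many of the $A_n$, and (a) follows.

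If $z<x_n+Pu_n$, then $c<P$, and $s+1$ summands suffice. Thus $S_{s+1}(A)$
contains the first $Pu_n=x_{n+1}/T$ integers of $[x_n,x_{n+1})$. For $n\ge2$
and $z\in[x_n,x_{n+1})$, we obtain
\[
 |S_{s+1}(A)\cap[1,z]|
 \ge\frac{x_n}{T}+\min\Bigl\{z-x_n,\frac{x_{n+1}}{T}\Bigr\}\ge\frac zT.
\]
This proves (b).

Let $k\le(T-2Q-1)P$, and let $z\in R_k(A)$ with $z<x_{n+1}$. Each summand of
$z$ either has the form $u_nb$ with $b\in B$ or is less than $x_n+u_n$. The
summands are distinct, so \eqref{eq14} gives
\[
 z\le u_n\sigma(B)+k(x_n+u_n)\le u_n(TP-1)+kx_n=x_{n+1}-(n-k)x_n.
\]
Since $(n-k)x_n\to\infty$, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Apply Lemma~\ref{lem8} with $Q=\lfloor1/(4\delta)\rfloor$, $s=h-1$ and
$T=3Q+1$. Then $T\le4Q\le1/\delta$, so $\ld(S_h(A))\ge\delta$. Moreover,
\[
 (T-2Q-1)P=QP\ge Q^{2^{h-1}}\ge(8\delta)^{-2^{h-1}}.
\]
This completes the proof of Theorem~\ref{thm3}.
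\end{proof}

\section{Proof of Theorem~\ref{thm1}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
(i) We first recall from \cite[Section 5]{CYZ} that the deletion hypothesis
implies local completeness. Given a modulus $q$, delete from $A$ the finitely
many elements whose class modulo $q$ meets $A$ in a finite set. What remains
is a basis. So every residue is a sum of classes that each contain infinitely
many elements of $A$, and we can choose distinct representatives for them.

We may therefore assume that $A$ is complete modulo every $q\le2^{2^{h+4}}$.
Apply Theorem~\ref{thm2} with $\delta=1$. Then
$g\le K=2^{15\cdot2^h}\le2^{2^{h+4}}$, so $A$ is complete modulo $g$. Hence
$R_K(A)\sim\N$.

(ii) Apply Lemma~\ref{lem8} with $Q=2$, $T=6$ and $s=h-6$. Then
$\ord(A\setminus F)\le h$ for every finite $F\subseteq A$, and $R_k(A)$ has
unbounded gaps for all $k\le P=2^{2^s+s-1}$. Hence
$\ordR(A)\ge P+1\ge2^{2^{h-6}}$.

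A set of finite restricted order is locally complete, so (i) gives the upper
bound for $f(h)$. The set in (ii) has finite restricted order by (i), which
gives the lower bound. This completes the proof of Theorem~\ref{thm1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Since $k\times A\subseteq R_k(A)$, the set constructed for
Theorem~\ref{thm1}(ii) gives $k(h)\ge P+1\ge2^{2^{h-6}}$.

For the upper bound, let $\ord(A)\le h$, and take $K=2^{15\cdot2^h}$ and $g$
from Theorem~\ref{thm2}. Fix $C\subseteq A$ with $|C|=K$. Every large multiple
$n$ of $g$ is a sum of $j\le K$ distinct elements of $A$. At least $K-j$
elements of $C$ do not occur in this sum. Adding $K-j$ of them gives an
element of $K\times A$ in $[n,n+\sigma(C)]$. Hence $K\times A$ has bounded
gaps, and $k(h)\le K\le2^{2^{h+4}}$.
\end{proof}

\end{document}
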